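\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, a4wide}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Minimal Shifts of Finite Type That Cover Themselves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We show that an endomorphism of a minimal shift of finite type need not be
invertible. For every dimension $d\ge 2$ and every odd prime $p$, we give
matching rules whose tilings form a minimal, uniquely ergodic system that is a
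regular $p$-fold cover of itself, by a map commuting with translations. We also
give infinitely many such systems, each a finite regular cover of all the others,
no two of which are isomorphic, even measurably. Thus the coalescence problem and
the weak isomorphism problem both have negative answers for strictly ergodic
shifts of finite type.
\end{abstract}

\keywords{Aperiodic tilings, shifts of finite type, coalescence, finite regular
covers, weak isomorphism}
\subjclass[2020]{37B51, 37B52, 37A35}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

Let $X$ be a minimal $\Z^d$-subshift. An {\em endomorphism} of $X$ is a
continuous map $X\to X$ that commutes with translations, or equivalently a
relabeling of the configurations by a local rule. Minimality makes every
endomorphism surjective. Following Auslander \cite{Aus}, we call $X$
{\em coalescent} if every endomorphism is also injective. In a coalescent
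system, a local relabeling that returns the same system cannot have lost any
information.

This property is useful in classification. If $X$ is coalescent and if $X$ and
$X'$ are factors of each other, then they are conjugate. The measurable version
of this implication is Sinai's weak isomorphism problem. Both questions have
been studied from two sides.

\begin{itemize}
\item Systems with enough regularity are coalescent. Durand \cite{Dur} proved
this for linearly recurrent subshifts, and his finiteness theorem for factors
was extended to higher dimensions by Cortez, Durand and Petite \cite{CDP}.
Cabezas and Leroy \cite{CL} proved coalescence for aperiodic primitive
constant-shape substitutions. It also holds for minimal $\Z$-subshifts of
subquadratic complexity \cite{DDMP}.

\item General minimal systems are not. Parry and Walters \cite{PW} found a
non-coalescent minimal skew product, and Downarowicz \cite{Dow} found a
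non-coalescent Toeplitz subshift. Ergodic transformations that are factors of
each other without being isomorphic were constructed by Polit \cite{Pol},
Rudolph \cite{Rud} and Lema\'nczyk \cite{Lem}.
\end{itemize}

These results leave out the systems defined by matching rules, that is, the
minimal {\em shifts of finite type}, or SFTs. (For injectivity and surjectivity
of endomorphisms of general SFTs, see \cite{CCS}.) When $d=1$, a minimal SFT is
a periodic orbit and is coalescent. When $d\ge 2$, the familiar examples, such as
the minimal Robinson tiling \cite{Rob,GJS}, are substitutive and so are
coalescent as well. To our knowledge, it has not been known whether every
minimal SFT is coalescent, or whether two minimal SFTs that factor onto each
other must be conjugate.

The general simulation theorems \cite{Moz,DRS,DR} do not settle this. They
realize a given subshift as a {\em factor} of an SFT, by adding markings that
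certify its structure. An endomorphism of the factor need not lift, since
there may be no local way to turn the markings of a configuration into markings
of its image.

\subsection{Results}

We answer both questions, in every dimension where a counterexample is possible.
A system is {\em strictly ergodic} if it is minimal and has only one invariant
probability measure.

\begin{theorem}\label{thm:self}
Let $d\ge 2$ and let $p$ be an odd prime. There is an aperiodic, strictly ergodic
$\Z^d$-SFT $X$ with an endomorphism $\Phi:X\to X$ that is exactly $p$-to-one. In
fact, $\Phi$ is a regular cover with deck group $\Z/p\Z$.
\end{theorem}

The failure of injectivity is not confined to a few singular tilings. It occurs
at every point, so $\Phi$ is not invertible as a measure-preserving map either.

A self-cover does not by itself produce two different systems that cover each
other. For that we need an invariant that tells them apart.

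\begin{theorem}\label{thm:weak}
For every $d\ge 2$ there are aperiodic, strictly ergodic $\Z^d$-SFTs
$X_0,X_1,X_2,\ldots$ such that each is a finite regular cover of every other,
while no two are measurably isomorphic. In particular, no two are topologically
conjugate.
\end{theorem}

In the language of tiling spaces, we obtain the following.

\begin{cor}\label{cor:hulls}
For every $d\ge2$ there is a space of repetitive, aperiodic tilings of $\R^d$,
defined by finitely many matching rules, that is a non-trivial regular cover of
itself by a local derivation. There are infinitely many such spaces that all
cover one another by local derivations, no two of which are topologically
conjugate.
\end{cor}

The examples are skew products. We start with a base tiling and attach a
subscript $w(n)\in\F_p$ to each tile. The base dictates how the subscript changes
from a tile to the one above it. Describing a finite cover by subscripts and a
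``following rule'' is a technique of G\"ahler, Liu and Sadun \cite{GLS}. Here we
impose the rule in the vertical direction only, so each column keeps one free
subscript and the fiber is the infinite group $\F_p^{\Z}$. As in \cite{PW}, the
loss of information happens in the fiber. The map $\Phi$ replaces each subscript
by its average with its right-hand neighbor.

The difficulty is that the averaged subscripts obey the averaged rule. We
therefore need a minimal SFT with an automorphism that averages the rule. We
build it from two independent hierarchical tilings, and the automorphism slides
one of them past the other.

Section \ref{sec:found} fixes terminology. Section \ref{sec:base} constructs the
two hierarchical tilings and shows that they are minimal SFTs. In Section
\ref{sec:covers} we add the subscripts and prove Theorem \ref{thm:self} in the
plane, and in Section \ref{sec:apart} we prove Theorem \ref{thm:weak} in the
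plane. Section \ref{sec:higher} treats higher dimensions and Corollary
\ref{cor:hulls}. The proofs do not use any simulation theorem.

\section{Foundations}\label{sec:found}

\subsection{Subshifts and covers}

A {\bf configuration} is a map $\xi$ from $\Z^d$ to a finite alphabet.
Translations act by $(\sigma^m\xi)(n)=\xi(n+m)$, and a {\bf subshift} is a
non-empty closed invariant set of configurations. It is an {\bf SFT} if it is
defined by forbidding finitely many finite patterns, and it is {\bf aperiodic} if
the action is free. A {\bf factor map} is a continuous equivariant surjection.
We call a factor map a {\bf regular cover} with deck group $G$ if its fibers are
the orbits of a free action of the finite group $G$ by automorphisms.

Replacing each symbol by a labeled unit cube, and allowing all translations in
$\R^d$, turns a subshift $X$ into a tiling space $\Omega_X$, its {\bf hull}. A
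regular cover of subshifts induces a regular covering map of hulls in the usual
topological sense.

A homomorphism from $\Z^d$ to a compact metrizable abelian group, with dense
image, defines a {\bf minimal rotation}. Its only invariant probability measure
is Haar measure. We will use the following standard fact several times.

\begin{lem}\label{lem:sole}
Suppose that a subshift has a continuous equivariant map to a minimal rotation,
and that almost every fiber is a single point. Then the subshift is uniquely
ergodic. It has exactly one minimal subset, namely the closure of the union $S$
of the one-point fibers.
\end{lem}

\begin{proof}
An invariant probability measure projects to Haar measure, so it is carried by
$S$, where the map is injective. This determines the measure. Every non-empty
closed invariant set maps onto the rotation, and so contains the invariant set
$S$.
\end{proof}

Until Section \ref{sec:higher} we take $d=2$, with standard basis $e_1,e_2$.

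\subsection{Digits and polynomials}

For an integer $b\ge3$, let $\Z_b=\varprojlim\Z/b^k\Z$, with Haar measure. For
$0\ne x\in\Z_b$, let $v(x)$ be the largest $k$ such that $x\in b^k\Z_b$, and let
\[ t(x)=x/b^{v(x)}\bmod b\ \in\{1,\ldots,b-1\} \]
be the lowest non-zero digit of $x$. We put $v(0)=\infty$. We write
$\lfloor x/b^k\rfloor$ for the result of deleting the $k$ lowest digits of $x$,
and apply this to vectors coordinate by coordinate. The base will always be clear
from the context.

Fix an odd prime $p$. The ring $R=\F_p[s,s^{-1}]$ acts on $\F_p$-valued functions
on $\Z$, $\Z^2$, $\Z_p$ or $\Z_p^2$, with $s$ adding $1$ to the first argument.
The element
\[ q=\frac{1+s}{2} \]
averages neighboring values. It is not a unit of $R$, and it satisfies
\begin{equation}\label{eq:frob}
q^{p^k}=\frac{1+s^{p^k}}{2}\qquad(k\ge0).
\end{equation}

\section{Constructing the base}\label{sec:base}

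There are three stages. We first give tiles that force a hierarchical grid in any
base $b\ge3$. In base $p$ we then add a layer in which each row is the average of
the row below. Finally we show that finitely many further rules make both systems
minimal.

\subsection{A grid in base $b$}\label{subsec:grid}

Our tiles belong to the tradition of \cite{Rob,Moz,Oll}, in which the lines of
one level carry the coordinates of the next. Throughout this subsection, $i$ is
either $1$ or $2$ and $j$ is the other index.

Let $C=(\Z/b^2\Z)^2$. A tile has a {\em label} $u\in C$ with
$u\not\equiv(0,0)\pmod b$, and four edge colors $c_1^-,c_1^+,c_2^-,c_2^+\in C$ on
its left, right, bottom and top. For $i=1,2$ we require:
\begin{itemize}
\item[(G1)] If $u_j\not\equiv0\pmod b$, then $c_i^+=u$ and $c_i^-=u-e_i$.
\item[(G2)] If $u_j\equiv0\pmod b$, then $c_i^+=c_i^-$. If in addition
$u_j\not\equiv0\pmod{b^2}$, then $c_i^+\equiv\lfloor u/b\rfloor\pmod b$.
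\end{itemize}
Let $\mathcal G_b$ be the set of configurations that assign to each $n\in\Z^2$ a
tile and a {\em phase} $\theta(n)\in(\Z/b\Z)^2$, in such a way that
$c_i^+(n)=c_i^-(n+e_i)$, that $\theta(n+e_i)=\theta(n)+e_i$, and that
\begin{itemize}
\item[(G3)] if $\theta_j(n)\ne0$, then $c_i^+(n)\equiv\theta(n)\pmod b$.
\end{itemize}

Here are the intended tilings. Take $z\in\Z_b^2$ with neither coordinate in
$\Z$, write $\zeta=z+n$, and put $\theta(n)=\zeta\bmod b$ and
\begin{equation}\label{eq:grid}
u(n)=\zeta/b^{\min(v(\zeta_1),v(\zeta_2))}\bmod b^2,\qquad
c_i^+(n)=\lfloor\zeta/b^{v(\zeta_j)}\rfloor\bmod b^2.
\end{equation}
If $v(\zeta_j)\le v(\zeta_i)$, these formulas give (G1). If
$v(\zeta_j)>v(\zeta_i)$, subtracting $e_i$ from $\zeta$ only changes deleted
digits, which gives the first part of (G2). The second part is the case
$v(\zeta_j)=v(\zeta_i)+1$, and (G3) is the case $v(\zeta_j)=0$. Thus
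$\mathcal G_b$ is a non-empty SFT.

\begin{lem}\label{lem:decomp}
Let $\xi\in\mathcal G_b$ have $\theta(0)=0$. There is an $a\in(\Z/b\Z)^2$ such
that $u(n)=n+ba$ for all $n\notin b\Z^2$. Placing at each $n$ the tile that $\xi$
has at $bn$, together with the phase $n+a$, gives a configuration
$D\xi\in\mathcal G_b$. For $l\in\{0,\ldots,b-1\}^2$, the symbol $\xi(bn+l)$ is
determined by $l$ and $D\xi(n)$.
\end{lem}

\begin{proof}
Suppose that $n_j\not\equiv0\pmod b$. By (G3) at $n$ and at $n-e_i$, we have
$c_i^+(n)\equiv n$ and $c_i^-(n)\equiv n-e_i\pmod b$. These colors differ, so
(G1) applies. Hence $u(n)\equiv n\pmod b$, and $u(n)-n$ is constant along the
line through $n$ in direction $e_i$. Every horizontal line of this kind meets
every vertical one, and together they cover $\Z^2\setminus b\Z^2$. This gives $a$.

If $n\notin b\Z^2$ and $n_j\equiv0\pmod b$, it follows that (G2) applies and the
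color passes through unchanged in direction $e_i$. So the tiles of $D\xi$ match.
To check (G3) for $D\xi$, suppose that $(n+a)_j\not\equiv0\pmod b$. The tile of
$\xi$ at $bn+e_i$ has label $e_i+b(n+a)$, so the second part of (G2) gives
$c_i^+(bn)\equiv n+a\pmod b$, as required.

Finally, let $l\ne0$. The label at $bn+l$ is $l+b(n+a)$, where $n+a$ is the phase
in $D\xi(n)$. Each color at $bn+l$ is either given by (G1) or copied from the
tile at $bn$.
\end{proof}

For a general $\xi\in\mathcal G_b$, let $\theta_\xi\in\{0,\ldots,b-1\}^2$
represent the phase at the origin, and call $\pi\xi=D(\sigma^{-\theta_\xi}\xi)$
the {\em parent} of $\xi$. If $n+\theta_\xi=bn'+l$ with
$l\in\{0,\ldots,b-1\}^2$, then
\begin{equation}\label{eq:parent}
\theta_{\sigma^n\xi}=l,\qquad \pi(\sigma^n\xi)=\sigma^{n'}\pi\xi.
\end{equation}
The {\em address} of $\xi$ is
\[ z(\xi)=\sum_{k\ge0}b^k\,\theta_{\pi^k\xi}\ \in\Z_b^2. \]
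It is continuous and satisfies $z(\xi)=\theta_\xi+b\,z(\pi\xi)$. By
\eqref{eq:parent} and induction on $k$, we have $z(\sigma^n\xi)\equiv z(\xi)+n$
modulo every $b^k$. So the address is a factor map onto the minimal rotation
$\Z_b^2$.

\begin{lem}\label{lem:formulas}
Let $\xi\in\mathcal G_b$ and $\zeta=z(\xi)+n$. The first formula in
\eqref{eq:grid} holds if $\zeta\ne(0,0)$, and the second holds if $\zeta_j\ne0$.
In particular, almost every address belongs to exactly one element of
$\mathcal G_b$.
\end{lem}

\begin{proof}
After a translation we may assume that $\theta_\xi=0$, so that
$z(\xi)\equiv ba\pmod{b^2}$. If $n\notin b\Z^2$, then $u(n)=\zeta\bmod b^2$ by
Lemma \ref{lem:decomp}. Otherwise $u(n)$ is the label of $D\xi$ at $n/b$, and we
use induction on $\min(v(\zeta_1),v(\zeta_2))$. Similarly, if $v(\zeta_j)=0$ then
$c_i^+(n)=u(n)$. Otherwise $c_i^+(n)$ is the corresponding color of $D\xi$ at
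$\lfloor n/b\rfloor$, and we use induction on $v(\zeta_j)$. If neither coordinate
of $z(\xi)$ is in $\Z$, the formulas determine $\xi$.
\end{proof}

\subsection{The averaging layer}\label{subsec:avg}

Now take $b=p$. Let $\mathcal H$ be the set of configurations made up of an
element of $\mathcal G_p$ and a function $\alpha:\Z^2\to\F_p$ such that, for all
$n$,
\begin{itemize}
\item[(A1)] $\alpha(n+e_2)=(q\alpha)(n)$;
\item[(A2)] if $u_2(n)\equiv0\pmod p$, then $\alpha(n)=u_1(n)\bmod p$.
\end{itemize}
The phase and address of such a configuration are those of its grid. If
$z(\xi)+n=(x,y)\ne(0,0)$, then by Lemma \ref{lem:formulas} rule (A2) says that
\begin{equation}\label{eq:pin}
\alpha(n)=t(x)\quad\text{whenever } v(y)>v(x).
\end{equation}
Rule (A1) is a version of Ledrappier's three-dot rule \cite{Led}. Its solutions
with an automatic initial row were studied by Rowland and Yassawi \cite{RY}.

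\begin{example}
For $p=3$, rule (A1) reads $\alpha(n)+\alpha(n+e_1)+\alpha(n+e_2)=0$. Starting
from the bottom row $t(1),\ldots,t(8)$, it produces
\[
\begin{array}{cccccccc}
\mathbf1&\mathbf2&0&\mathbf1&\mathbf2\\
0&2&2&1&1&0\\
0&0&1&0&2&0&0\\
\mathbf1&\mathbf2&1&\mathbf1&\mathbf2&2&1&2
\end{array}
\]
After three steps, the entries in columns not divisible by $3$ have returned to
their original values, as \eqref{eq:pin} demands.
\end{example}

\begin{lem}\label{lem:avg}
The SFT $\mathcal H$ is non-empty. There are an open set $U\subset\Z_p^2$ of full
measure and a locally constant function $A:U\to\F_p$ such that
\[ \alpha(n)=A(z(\xi)+n)\quad\text{whenever $\xi\in\mathcal H$ and }
z(\xi)+n\in U. \]
For $x\ne0$ we have $(x,0)\in U$ and $A(x,0)=t(x)$. Almost every address belongs
to exactly one element of $\mathcal H$.
\end{lem}

\begin{proof}
Take a grid with address $(x,0)$, where $x\notin\Z$. Put $\alpha(n_1,0)=t(x+n_1)$
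and extend $\alpha$ upward by (A1). Suppose that $n_2\ge0$ and
$v(n_2)>k=v(x+n_1)$. By \eqref{eq:frob}, $q^{n_2}$ is a polynomial in
$s^{p^{k+1}}$ whose coefficients sum to $1$. Since $t$ is constant on
$x+n_1+p^{k+1}\Z$, we get $\alpha(n)=t(x+n_1)$. So all rules hold in the upper
half-plane, and a limit of translates lies in $\mathcal H$. It follows that every
address occurs in $\mathcal H$.

Let $U$ be the set of $(x,y)$ for which there is a $k\ge1$ with the following
property: if $m\in[0,p^k)$ is the residue of $y$, then none of $x,x+1,\ldots,x+m$
is divisible by $p^k$. If $z(\xi)+n$ is such a point, then \eqref{eq:pin} applies
at the sites $n-me_2+ie_1$ for $0\le i\le m$. Applying (A1) $m$ times gives
\[ \alpha(n)=(q^mt)(x). \]
Since every address occurs, this value does not depend on the choice of $k$. We
call it $A(x,y)$. For a fixed $k$, both the property and the value depend only on
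$(x,y)$ modulo $p^k$, so $U$ is open and $A$ is locally constant. The statement
about $(x,0)$ is the case $m=0$.

If $x$ has the digit $1$ and $y$ has the digit $0$ in position $k-1$, then the
residue of $x$ modulo $p^k$ is positive, and its sum with $m$ is less than
$3p^{k-1}\le p^k$. So $(x,y)\in U$, and $U$ has full measure. For almost every
$z$, the whole orbit $z+\Z^2$ lies in $U$. Together with Lemma
\ref{lem:formulas}, this proves the last claim.
\end{proof}

The parent map extends to $\mathcal H$. If $\theta_\xi=0$, we give $D\xi$ the
layer $n\mapsto\alpha(pn)$. This satisfies (A1) by \eqref{eq:frob}, and it
satisfies (A2) because each value stays with its tile. Equation \eqref{eq:parent}
still holds.

Moreover, if $\theta_\xi=0$, then (A2) gives $\alpha(n)=n_1\bmod p$ whenever
$p\mid n_2$ and $p\nmid n_1$. By (A1), for $l\in\{0,\ldots,p-1\}^2$ the value
$\alpha(pn+l)$ is therefore determined by $l$, $\alpha(pn)$ and
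$\alpha(pn+pe_1)$. Let $Q_m=[-m,m]^2\cap\Z^2$. Since
$\lceil(m+1)/b\rceil+1\le m$ for $m,b\ge3$, we conclude that in both
$\mathcal G_b$ and $\mathcal H$,
\begin{equation}\label{eq:local}
\theta_\xi\text{ and }\pi\xi|_{Q_m}\text{ determine }\xi|_{Q_{m+1}}
\qquad(m\ge3).
\end{equation}

\subsection{Removing the extra tilings}

By Lemmas \ref{lem:sole}, \ref{lem:formulas} and \ref{lem:avg}, each of
$\mathcal G_b$ and $\mathcal H$ is uniquely ergodic and has a unique minimal
subset. There may be other configurations, lying over exceptional addresses. As
with the Robinson tiling \cite{GJS}, they can be excluded by local rules.

\begin{prop}\label{prop:minimal}
The minimal subsets of $\mathcal G_b$ and of $\mathcal H$ are SFTs.
\end{prop}

\begin{proof}
Let $\mathcal S$ be one of these systems and let $M$ be its minimal subset. We
first note a lifting property:
\begin{equation}\label{eq:lift}
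\text{for each $\eta\in M$ and each $l$, some $\xi\in M$ has $\theta_\xi=l$ and
$\pi\xi=\eta$.}
\end{equation}
If $\eta$ is the only configuration with its address $z$, any $\xi\in M$ with
address $l+bz$ will do. The general case follows by density and compactness.

Form a finite directed graph whose vertices are the patterns on $Q_3$ that occur
in $\mathcal S$. For each $\xi\in\mathcal S$, draw an arrow labeled $\theta_\xi$
from $\pi\xi|_{Q_3}$ to $\xi|_{Q_3}$. By \eqref{eq:local}, the source and label
of an arrow determine its target. By \eqref{eq:parent}, it follows that the
patterns occurring in $\xi$ are exactly the successors of the patterns occurring
in $\pi\xi$.

Call a vertex {\em legal} if it occurs in $M$. By \eqref{eq:lift}, all successors
of a legal vertex are legal. Let $N_k$ be the set of vertices from which some
path of length $k$ ends at an illegal vertex. Then $N_0\supset N_1\supset\cdots$,
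so there is a $k_0$ with $N_{k+k_0}=N_{k_0}$ for all $k\ge0$.

Suppose that $\xi\in\mathcal S$ contains only legal patterns, and fix $k$. Then
$\pi^{k+k_0}\xi$ contains no pattern from $N_{k+k_0}=N_{k_0}$, so $\pi^k\xi$
contains only legal patterns. Choose $\eta\in M$ agreeing with $\pi^k\xi$ on
$Q_3$. Lift it $k$ times by \eqref{eq:lift}, using the phases of
$\pi^{k-1}\xi,\ldots,\xi$. By \eqref{eq:local}, the result is an element of $M$
that agrees with $\xi$ on $Q_{3+k}$. Since $k$ was arbitrary, $\xi\in M$. So $M$
is obtained from $\mathcal S$ by forbidding the illegal patterns.
\end{proof}

\section{Constructing the covers}\label{sec:covers}

\subsection{Subscripts}

Let $Y\subset\mathcal H$ and $Y'\subset\mathcal G_4$ be the minimal subsets. Our
base is the SFT $B=Y\times Y'$. A point $(\xi,\xi')\in B$ has an address
\[ (x,y,x',y')\in Z:=\Z_p^2\times\Z_4^2. \]
Since $p$ is odd, $Z$ is a minimal rotation. By Lemma \ref{lem:sole}, $B$ has a
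unique invariant probability measure $\nu$, and the address identifies $(B,\nu)$
with $Z$ up to null sets. By uniqueness, $\nu$ is the product of the invariant
measures of $Y$ and $Y'$, so it has full support.

The first factor supplies the function $\alpha$. From the second we take two
functions $\beta_1,\beta_2:\Z^2\to\{0,1\}\subset\F_p$. We set $\beta_i(n)=1$
exactly when the second coordinate of the color $c_1^+(n)$ in $\xi'$ is congruent
to $i$ modulo $4$. By (G1) and (G2), {\em each $\beta_i$ is constant along rows}.
By Lemma \ref{lem:formulas}, when $y'\ne0$ we have
\[ \beta_i(0)=\varepsilon_i(y'),\qquad\text{where }
\varepsilon_i(y')=\begin{cases}1&\text{if }t(y')=i,\\0&\text{otherwise.}
\end{cases} \]

\begin{definition}
Let $I$ be $\{1\}$ or $\{1,2\}$, and let $f=(f_i)_{i\in I}$ be a tuple of non-zero
elements of $R$. The SFT $X(f)$ consists of the points of $B$ together with
subscripts $w_i:\Z^2\to\F_p$, for $i\in I$, that satisfy
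\begin{equation}\label{eq:follow}
w_i(n+e_2)=w_i(n)+\beta_i(n)\,(f_i\alpha)(n).
\end{equation}
We put $X=X(1)$, and $X_k=X(1,q^k)$ for $k\ge0$.
\end{definition}

The subscripts in row $0$ are arbitrary and determine all the others. Thus $X(f)$
is homeomorphic to $B\times K$, where $K=(\F_p^{\Z})^I$. It is aperiodic because
$\Z^2$ acts freely on $Z$. Since $\beta_i$ is constant along rows, we can apply
any $h\in R$ to \eqref{eq:follow} and obtain
\begin{equation}\label{eq:hfollow}
(hw_i)(n+e_2)=(hw_i)(n)+\beta_i(n)\,(hf_i\alpha)(n).
\end{equation}

\begin{prop}\label{prop:cover}
Let $f$ and $f'$ be two such tuples, indexed by the same $I$. Suppose that
$q^{m_i}f_i=q^jf_i'$ for all $i\in I$, where $j$ and the $m_i$ are non-negative
integers. Then
\[ \Phi\big(\xi,\xi',(w_i)\big)=\big(\sigma^{je_2}\xi,\ \xi',\ (q^{m_i}w_i)\big) \]
is a regular cover $X(f)\to X(f')$ with deck group $(\Z/p\Z)^{\sum m_i}$.
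\end{prop}

\begin{proof}
By (A1), the averaging layer of $\sigma^{je_2}\xi$ is $q^j\alpha$. So
\eqref{eq:hfollow} shows that $\Phi$ maps into $X(f')$. It is continuous, it
commutes with translations, and it induces a bijection of $B$. On row $0$, the
equation $q^{m}w=w'$ is a linear recurrence of order $m$ whose extreme
coefficients are non-zero. Hence $q^m$ maps $\F_p^{\Z}$ onto itself, with a kernel
of dimension $m$. In particular, $\Phi$ is onto.

Choose $e$ with $p^e\ge m_i$ for all $i$. Then $q^{m_i}$ divides
$(s^2-1)^{p^e}=s^{2p^e}-1$, so every sequence $\kappa_i\in\ker q^{m_i}$ has period
$2p^e$. Let $\bar x\in\Z/2p^e\Z$ be congruent to $x$ modulo $p^e$ and to $x'$
modulo $2$. The maps
\[ w_i(n)\longmapsto w_i(n)+\kappa_i(\bar x+n_1) \]
are continuous, preserve \eqref{eq:follow} and commute with translations. They
give a free action of $\prod_i\ker q^{m_i}$ whose orbits are the fibers of $\Phi$.
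\end{proof}

\subsection{Two lemmas on the cocycle}

It remains to show that the free subscripts do not destroy minimality. As is
usual for group extensions \cite{Fur}, this comes down to showing that certain
functional equations have no solutions. From now on, equalities between
measurable functions are understood almost everywhere.

Call a measurable function $g:\Z_p^2\to\F_p$ {\em averaging} if
$g(x,y+1)=(qg)(x,y)$. Such functions form an $R$-module that is closed under
translation by $\Z_p^2$. By (A1), it contains $A$.

\begin{lem}\label{lem:torsion}
If $g$ is averaging and $g(x,\cdot)=0$ for a set of $x$ of positive measure, then
$g=0$. If $0\ne h\in R$, then $hA\ne0$.
\end{lem}

\begin{proof}
We have $g(x+1,y)=2g(x,y+1)-g(x,y)$. So, up to a null set, the set of $x$ with
$g(x,\cdot)=0$ is mapped into itself by $x\mapsto x+1$. This map is ergodic, which
proves the first claim.

Suppose that $hA=0$ with $h\ne0$. Multiplying by a power of $s$, we may assume
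that $h=h_0+h_1s+\cdots+h_ms^m$ with $h_0\ne0$. For $x\notin\Z$, Lemma
\ref{lem:avg} shows that $hA$ is constant near $(x,0)$, with value $(ht)(x)$.
Therefore
\[ h_0\,t(x)=-\sum_{i=1}^mh_i\,t(x+i)\qquad\text{for every }x\notin\Z. \]
The right side is constant near $x=0$. However, $t$ takes both of the values $1$
and $2$ at non-integers arbitrarily close to $0$. This is a contradiction.
\end{proof}

Let $\omega$ be a primitive complex $p$-th root of unity, and let
$T(x,y,x',y')=(x,y+1,x',y'+1)$ be the vertical translation on $Z$.

\begin{lem}\label{lem:flip}
Let $g_1,g_2,g_1',g_2'$ be averaging, let $\gamma\in\Z_4\setminus\Z$, and put
\[ \varphi=\sum_{i=1}^2\Big(g_i(x,y)\,\varepsilon_i(y')
+g_i'(x,y)\,\varepsilon_i(y'+\gamma)\Big). \]
If $F\circ T=\omega^{\varphi}F$ for some non-zero $F\in L^2(Z)$, then
$g_1=g_2=g_1'=g_2'=0$.
\end{lem}

We will mostly use this with $g_1'=g_2'=0$, in which case $\gamma$ plays no role.
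The idea is that changing a high digit of $y'$ hardly changes $F$, while it
changes $\varphi$ by a definite amount on a sparse set of rows.

\begin{proof}
The function $\rho=|F|^2$ is $T$-invariant. Since adding $(1,1)$ is ergodic on
$\Z_p\times\Z_4$, it does not depend on $y$ or $y'$. Let $S_\ell$ add $4^\ell$ to
$y'$, and put
\[ G=(F\circ S_\ell)\,\overline F,\qquad \delta_\ell=\|G-\rho\|_1. \]
Translation is continuous in $L^2(Z)$, so $\delta_\ell\to0$ as $\ell\to\infty$.
Also, $G\circ T=\omega^{\varphi\circ S_\ell-\varphi}G$.

Let $r\in[0,4^\ell)$ be the residue of $-\gamma$. Since $\gamma\notin\Z$, there
are infinitely many $\ell$ for which the digits of $-\gamma$ in positions
$\ell-1$ and $\ell-2$ are neither both $0$ nor both $3$. We only consider such
$\ell$. For these, $r$ and $4^\ell-r$ are both at least $4^{\ell-2}$.

Let $E_m\subset Z$ be the set where $y'\equiv m\pmod{4^\ell}$, and let
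$J_m=\int_{E_m}|G-\rho|$. We have $t(y'+4^\ell)=t(y')$ unless
$y'\equiv0\pmod{4^\ell}$. So, unless $m\equiv0$ or $m\equiv r$, we have
$G\circ T=G$ on $E_m$, and hence $J_{m+1}=J_m$. Thus
\[ J_1=\cdots=J_r,\qquad J_{r+1}=\cdots=J_{4^\ell}=J_0. \]
The numbers $J_1,\ldots,J_{4^\ell}$ sum to $\delta_\ell$, so
$J_0,J_1\le4^{2-\ell}\delta_\ell$.

For $c\in\{1,2\}$, let $E\subset E_0$ be the set where
$y'\equiv c\,4^\ell\pmod{4^{\ell+1}}$. On $E$, the map $S_\ell$ changes $t(y')$
from $c$ to $c+1$ and does not change $t(y'+\gamma)$. So
$G\circ T=\omega^{\psi_c}G$ on $E$, where $\psi_1=g_2-g_1$ and $\psi_2=-g_2$.
This gives
\[ \rho\,|\omega^{\psi_c}-1|\le|G-\rho|+|G\circ T-\rho|\quad\text{on }E. \]
The left side does not depend on $y'$. Integrating over $E$, we find that
\[ \int_Z\rho\,|\omega^{\psi_c}-1|\le4^{\ell+1}(J_0+J_1)\le128\,\delta_\ell. \]
Letting $\ell\to\infty$ shows that $g_1=g_2=0$ wherever $\rho>0$. As $\rho$ is
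non-zero and independent of $y$, Lemma \ref{lem:torsion} gives $g_1=g_2=0$.
Replacing $y'$ by $y'-\gamma$ exchanges the roles of $g_i$ and $g_i'$, so
$g_1'=g_2'=0$ as well.
\end{proof}

\subsection{Strict ergodicity}

The characters of $K$ are indexed by tuples $h=(h_i)\in R^I$, and are given by
\[ \chi_h=\omega^{\sum_i(h_iw_i)(0)}. \]
We regard them as functions on $X(f)$. By \eqref{eq:hfollow}, over almost every
address we have
\begin{equation}\label{eq:char}
\chi_h\circ\sigma^{e_2}=\omega^{\varphi_h}\chi_h,\qquad
\varphi_h=\sum_{i\in I}(h_if_iA)(x,y)\,\varepsilon_i(y').
\end{equation}

\begin{prop}\label{prop:strict}
Each $X(f)$ is strictly ergodic. Its invariant measure is the product of $\nu$
and Haar measure on $K$.
\end{prop}

\begin{proof}
Let $\mu$ be an invariant probability measure. It projects to $\nu$. For
$h\ne0$, let $F\in L^2(Z)$ be the conditional expectation of $\chi_h$, with
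respect to $\mu$, given the address. By invariance and \eqref{eq:char},
$F\circ T=\omega^{\varphi_h}F$. By Lemma \ref{lem:torsion}, some $h_if_iA$ is
non-zero, so Lemma \ref{lem:flip} forces $F=0$. There are only countably many
characters, so almost all conditional measures of $\mu$ on $K$ are Haar measure.

Thus $\mu$ is the product measure, which has full support. Every non-empty closed
invariant set carries an invariant probability measure, and so must be all of
$X(f)$.
\end{proof}

Now apply Proposition \ref{prop:cover} with $I=\{1\}$, $f=f'=1$ and $j=m_1=1$. We
obtain a regular cover $X\to X$ with deck group $\Z/p\Z$. With Proposition
\ref{prop:strict}, this proves Theorem \ref{thm:self} for $d=2$.

\begin{example}
For $p=3$, the map $\Phi$ moves the base-$3$ layers down by one row, leaves the
base-$4$ grid where it is, and replaces $w(n)$ by $-w(n)-w(n+e_1)$. The three
preimages of a tiling differ by multiples of the pattern that is alternately $1$
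and $-1$ on successive columns.
\end{example}

\begin{remark}
Taking $j=m_1=m$ shows that every iterate $\Phi^m$ is a regular cover, with deck
group $(\Z/p\Z)^m$. These groups are nested, so the automorphism group of $X$
contains an infinite elementary abelian $p$-group.
\end{remark}

\section{Telling the covers apart}\label{sec:apart}

We now prove Theorem \ref{thm:weak} for $d=2$. The SFTs $X_k$ are strictly ergodic
by Proposition \ref{prop:strict}. Given $k$ and $k'$, choose
$j\ge\max(1,k-k')$ and apply Proposition \ref{prop:cover} with $m_1=j$ and
$m_2=j+k'-k$. This gives a regular cover $X_k\to X_{k'}$.

Sliding the first layer multiplies both following rules by the same power of $q$,
so it cannot change their ratio. We must show that no measurable isomorphism can
change this ratio either. For $\tau\in\Z_p^2$, write $A^\tau(z)=A(z+\tau)$.

Let $\Psi:X(f_1,f_2)\to X(f_1',f_2')$ be a measure-preserving map that commutes
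with translations. The address of the image of a point, minus the address of the
point, is a translation-invariant function. By ergodicity it is a constant
$(\tau,\tau')\in\Z_p^2\times\Z_4^2$, which we call the {\em displacement} of
$\Psi$.

\begin{lem}\label{lem:rigid}
The last coordinate $\tau_2'$ of the displacement lies in $\Z$. If $\tau_2'=0$,
then $f_i'A^\tau\in Rf_iA$ for $i=1,2$.
\end{lem}

\begin{proof}
Fix $i$, and let $V=\omega^{w_i(0)}\circ\Psi$. By \eqref{eq:char} in the target,
\[ V\circ\sigma^{e_2}=\omega^{\psi}V,\qquad
\psi=(f_i'A^\tau)(x,y)\,\varepsilon_i(y'+\tau_2'). \]
By Proposition \ref{prop:strict}, we can expand $V=\sum_hV_h\chi_h$ with unique
coefficients $V_h\in L^2(Z)$. Since $|V|=1$, some $V_h$ is non-zero. Comparing
coefficients and using \eqref{eq:char} in the source gives
\[ V_h\circ T=\omega^{\psi-\varphi_h}V_h. \]
If $\tau_2'\notin\Z$, then Lemma \ref{lem:flip} with $\gamma=\tau_2'$ gives
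$f_i'A^\tau=0$, contradicting Lemma \ref{lem:torsion}. If $\tau_2'=0$, then
$\psi-\varphi_h$ is a combination of $\varepsilon_1(y')$ and $\varepsilon_2(y')$
with averaging coefficients. These vanish by Lemma \ref{lem:flip}, and the
coefficient of $\varepsilon_i(y')$ is $f_i'A^\tau-h_if_iA$.
\end{proof}

Suppose now that $\Psi:X_k\to X_{k'}$ is a measurable isomorphism. By Lemma
\ref{lem:rigid}, we may compose $\Psi$ with a vertical translation and assume that
$\tau_2'=0$. The inverse has displacement $(-\tau,-\tau')$. Applying the lemma to
both maps gives $g,g',g''\in R$ with
\[ A^\tau=gA,\qquad A^{-\tau}=g'A,\qquad q^{k'}A^\tau=g''q^kA. \]
The first two equations give $A=gg'A$. By Lemma \ref{lem:torsion}, $gg'=1$, so $g$
is a unit. In the same way, the first and third give $q^{k'}g=g''q^k$. Hence $q^k$
divides $q^{k'}$ in $R$, and since $q$ is not a unit, $k\le k'$. By symmetry,
$k=k'$.

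A topological conjugacy between uniquely ergodic systems is a measurable
isomorphism. So Theorem \ref{thm:weak} is proved for $d=2$.

\section{Higher dimensions and tiling spaces}\label{sec:higher}

Let $d\ge3$. Repeating each configuration of $X(f)$ in the directions
$e_3,\ldots,e_d$ gives a $\Z^d$-SFT with all the required properties except
aperiodicity. To repair this, choose distinct odd primes $b_3,\ldots,b_d$, all
different from $p$. For each $i\ge3$, add a layer that holds a configuration from
the minimal subset of $\mathcal G_{b_i}$ in the coordinates $(n_1,n_i)$, and that
is constant in the other coordinates. By Proposition \ref{prop:minimal}, the
result is an SFT.

Addresses now lie in $Z\times\prod_{i\ge3}\Z_{b_i}^2$. The group $\Z^d$ acts
freely on this space, and the action is a minimal rotation by the Chinese
remainder theorem. As before, the base is uniquely ergodic and its measure has
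full support. The new address coordinates are fixed by $T$ and do not appear in
any of the cocycles, just like $x'$. So Lemma \ref{lem:flip}, Proposition
\ref{prop:strict} and Section \ref{sec:apart} apply with these coordinates carried
along beside $x'$. The covers of Proposition \ref{prop:cover} extend by the
identity on the new layers. This proves Theorems \ref{thm:self} and
\ref{thm:weak} for all $d\ge2$.

\begin{proof}[Proof of Corollary \ref{cor:hulls}]
The hull of a minimal aperiodic SFT is a space of repetitive, aperiodic tilings by
labeled unit cubes, defined by finitely many matching rules. Factor maps of
subshifts are given by local rules, so our regular covers induce regular covers of
hulls that are local derivations. This applies to $\Omega_X\to\Omega_X$ and to all
the maps $\Omega_{X_k}\to\Omega_{X_{k'}}$.

Each hull maps equivariantly to $\R^d/\Z^d$ by recording the position of the
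vertices, and the subshift is the fiber over $0$. A topological conjugacy
$\Omega_{X_k}\to\Omega_{X_{k'}}$ changes this position by a continuous invariant
function, which is constant by minimality. After composing with a translation, it
therefore restricts to a conjugacy $X_k\to X_{k'}$. By Theorem \ref{thm:weak},
$k=k'$.
\end{proof}

\end{document}
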